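\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,mathtools,amssymb,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\par\vspace{5pt}\noindent\textbf{#1}}

\begin{document}

\title[Non-existence for Smoluchowski's equation]
{Non-existence for Smoluchowski's coagulation equation with kernels of at most multiplicative growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

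\begin{abstract}
We show that the bound $K(x,y)\le xy$ on the kernel does not guarantee that Smoluchowski's coagulation equation has a solution, even when loss of mass is allowed.
For every unbounded non-decreasing function $\varphi\ge1$, we construct a smooth kernel $K\le(x\vee y)\varphi(x\wedge y)$ and a smooth initial density of finite mass for which there is no weak solution on any time interval. The same holds for the discrete equation.
Since global solutions exist when $\varphi$ is bounded, this growth condition is sharp.
We also construct a discrete kernel of almost additive growth and an initial datum supported on four sizes for which a solution exists for a short time, but no global solution exists.
As an application, we determine which power-type upper bounds on the kernel ensure existence.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K\colon(0,\infty)^2\to[0,\infty)$ be a symmetric Borel function, called a \emph{kernel}. Smoluchowski's coagulation equation
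\begin{equation}\label{eq:cont}
\partial_tf_t(y)=\frac12\int_0^yK(x,y-x)f_t(x)f_t(y-x)\d x-f_t(y)\int_0^\infty K(x,y)f_t(x)\d x
\end{equation}
describes the density of clusters of size $y$ when clusters of sizes $x$ and $y$ coalesce at rate $K(x,y)$. For integer sizes it takes the form
\begin{equation}\label{eq:disc}
\dot c_y=\frac12\sum_{x=1}^{y-1}K(x,y-x)c_xc_{y-x}-c_y\sum_{x=1}^\infty K(x,y)c_x,\qquad y\in\N .
\end{equation}
The number of clusters $\int f_t$ and the mass $\int xf_t$ do not increase in time. The mass may decrease, because it can escape to infinite size in finite time. This is called \emph{gelation}. Number and mass control every term of the equation as long as
\begin{equation}\label{eq:mult}
K(x,y)\le C(1+x)(1+y),
\end{equation}
which makes \eqref{eq:mult} the natural class for an existence theory. Within this class, every datum of finite number and mass is known to admit a global solution in each of the following cases:
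\begin{enumerate}[label=(\roman*)]
\item\label{it:add} $K(x,y)\le C(1+x+y)$, by Ball and Carr \cite{BC} for \eqref{eq:disc} and by Lauren\c{c}ot and Mischler \cite{LM} for \eqref{eq:cont};
\item\label{it:sub} $K(x,y)/y\to0$ as $y\to\infty$, uniformly for bounded $x$, see \cite{LT,Spouge,Jeon,Norris} and \cite[Theorem 3.3]{Lsurvey};
\item\label{it:prod} $K$ is a product $r(x)r(y)$ or a suitable perturbation of one, by Lauren\c{c}ot \cite{L99,L00}.
\end{enumerate}
Cases \ref{it:sub} and \ref{it:prod} contain gelling kernels, and their solutions continue past gelation. Under \eqref{eq:mult} alone, McLeod \cite{McLeod} obtained local solutions of \eqref{eq:disc} for monodisperse data in 1962. Norris \cite{Norris} extended this to general data with a finite second moment. If $K(x,y)/y$ has a non-zero limit, natural approximations converge after gelation to Flory's equation, which has an additional loss term \cite{Norris00,FL}. In the negative direction, van Dongen \cite{vD} and Carr and da Costa \cite{CdC} found that there are no solutions for kernels such as $x^\beta+y^\beta$ with $\beta>1$; see \cite{CNV} for recent work on the underlying instantaneous gelation. These kernels grow superlinearly in one variable, and so they violate \eqref{eq:mult}.

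To our knowledge, it has remained undecided whether \eqref{eq:mult} by itself ensures global existence, or even local existence for data of finite mass. In this paper we answer both questions in the negative.

\head{Main results.}
Let $\varphi\colon(0,\infty)\to[1,\infty)$ be non-decreasing. In Theorem \ref{thm:local} we prove that if $\varphi$ is unbounded, then there are a smooth kernel with
\[
K(x,y)\le(x\vee y)\,\varphi(x\wedge y)
\]
and a datum of finite number and mass for which no solution exists on any time interval. The datum may be taken to have a smooth density, or to be supported on $\N$. The choice $\varphi(x)=1\vee x$ gives $K\le xy$, but $\varphi$ may also grow arbitrarily slowly.

The obstruction does not depend on a heavy initial tail. In Theorem \ref{thm:global} we construct a discrete kernel, which can be taken to satisfy
\[
K(x,y)\le x+y+(x\wedge y)\log^3(e+x\wedge y),
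\]
and a datum supported on four sizes, such that \eqref{eq:disc} has a local solution but no global one. In neither theorem are solutions required to conserve mass.

\head{A motivating example.}
Both constructions use the fact that small clusters can distinguish very large clusters from infinite ones.

\begin{example}\label{ex:sensor}
In \eqref{eq:disc}, let $K(1,y)=K(y,1)=y$ for $y\ge2$, and let $K=0$ otherwise. Start from $c_1=1$ and $c_N=1/N$, where $N\ge2$. Mass is conserved, so $\dot c_1=-c_1(2-c_1)$ and
\[
c_1(t)=\frac{2}{1+e^{2t}}\qquad\text{for every }N .
\]
As $N\to\infty$, the data converge pointwise to the datum consisting of monomers only, which is stationary. Thus mass at any finite size depletes the monomers, while mass that has escaped does not. We call a species with this property a \emph{sensor}.
\end{example}

We couple sensors to a gelling system so that a detected loss of mass blocks the escape of further mass. In Theorem \ref{thm:local} there are infinitely many gelling chains. Roughly speaking, chain $k$ loses its mass exactly when no chain $n>k$ does. This is the pattern of Yablo's paradox \cite{Yablo}, and it admits no consistent outcome. The closest earlier construction is Norris's example of non-uniqueness \cite[Section 3]{Norris}, which also divides sizes into infinitely many classes, each controlled by a later one.

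In Theorem \ref{thm:global}, any loss of mass, however small, stops all subsequent loss. Hence loss can never begin, as in Benardete's paradox \cite{Benardete}. Each large cluster detects the loss by sampling two sensors, in the manner of a sequential test of power one \cite{Robbins}. To analyse this, we lift the curve of mass distributions to a measure on jump paths, namely the tagged particle of \cite{EW,DFT}. The estimate that forces gelation is of the kind used in \cite{Jeon,EMP}, under the summability condition of Fournier \cite{Fournier}.

\head{Applications.}
Combining Theorem \ref{thm:local} with \ref{it:add}, we find that all kernels below $(1+x+y)\varphi(x\wedge y)$ admit solutions if and only if $\varphi$ is bounded. We also classify the power-type upper bounds that ensure existence: they are exactly those covered by \ref{it:add} or \ref{it:sub}. See Table \ref{tab:power}.

\head{Organisation of the paper.}
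\begin{itemize}
\item Section \ref{sec:prelim} fixes the notion of solution and recalls the tagged particle.
\item Section \ref{sec:main} contains Theorems \ref{thm:local} and \ref{thm:global}, whose proofs are independent of each other, followed by remarks on their scope.
\item Section \ref{sec:appl} derives the sharp growth conditions.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Summary of main notation}
We write $\N=\{1,2,\dots\}$, $x\wedge y=\min\{x,y\}$, $x\vee y=\max\{x,y\}$ and $\langle f,\mu\rangle=\int f\d\mu$. For a measure $\mu$ on $(0,\infty)$ and a Borel set $B$, we call $\mu(B)$ the \emph{number} of clusters in $B$ and $\int_Bx\d\mu$ the \emph{mass} in $B$. The total mass of $\mu_t$ is denoted by $M(t)$. The letter $C$ denotes a finite constant that may change from line to line.

\subsection{Weak solutions}
We use the measure formulation of \cite{Norris}, with compactly supported test functions only. It contains both \eqref{eq:cont} and \eqref{eq:disc}.

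\begin{definition}[Solution]\label{def:sol}
Let $0<T\le\infty$. A measurable family $(\mu_t)_{t\in[0,T)}$ of non-negative Radon measures on $(0,\infty)$ is a \emph{solution} if the following holds for every $t<T$. The measure
\[
Q_t(\mathrm dx,\mathrm dy)\coloneqq\frac12\int_0^tK(x,y)\,\mu_r(\mathrm dx)\,\mu_r(\mathrm dy)\d r
\]
is finite on $B\times(0,\infty)$ for every compact $B\subset(0,\infty)$, and
\begin{equation}\label{eq:weak}
\langle f,\mu_t\rangle-\langle f,\mu_0\rangle=\int\big[f(x+y)-f(x)-f(y)\big]\d Q_t(x,y)
\end{equation}
for every bounded Borel function $f$ with compact support in $(0,\infty)$. The solution is \emph{global} if $T=\infty$.
\end{definition}

We call a pair $(x,y)$ with $K(x,y)>0$ a \emph{reaction}, and we say that it \emph{changes $f$} by $f(x+y)-f(x)-f(y)$. Every counting argument below is an application of \eqref{eq:weak} to the indicated function $f$.

\begin{lemma}\label{lem:basic}
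Suppose that $K(x,y)=0$ whenever $x\wedge y\le\frac12$, and let $(\mu_t)$ be a solution with $M(0)<\infty$.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item The function $M$ is non-increasing.
\item Let $E$ be a Borel set such that $x+y\in E$ for every reaction $(x,y)\in E^2$. If $\mu_0$ is concentrated on $E$, then so is every $\mu_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:weak}, the restriction of $\mu_t$ to $(0,\frac12]$ does not depend on $t$. No reaction increases $f(x)=x\one_{(1/2,R]}(x)$, and letting $R\to\infty$ gives (i).

For (ii), assume that $\mu_t((0,\frac j2]\setminus E)=0$ for all $t$. This holds for $j=1$. Test with the indicator of $(\frac12,\frac{j+1}2]\setminus E$. A reaction that increases this function has $x,y\le\frac j2$, and $Q_t$-almost every such reaction lies in $E^2$. The gain term therefore vanishes, which proves the assertion for $j+1$.
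\end{proof}

Taking $E=\N$, we see that for such kernels the solutions starting from a measure on $\N$ are the solutions of \eqref{eq:disc} in integral form, with $c_y(t)=\mu_t(\{y\})$.

\subsection{Lifts to jump processes}\label{sec:lift}
Let $c$ be a solution of \eqref{eq:disc} on $[0,T)$ with $0<M(0)<\infty$, and suppose that $K\le Cxy$ on $\N^2$. The loss rate
\[
\Lambda_y(t)\coloneqq\sum_xK(x,y)c_x(t)
\]
is bounded in $t$ for each $y$. Let $Y$ be the minimal right-continuous Markov chain on $\N$ that jumps from $y$ to $y+x$ at rate $K(x,y)c_x(t)$. At such a jump we say that $Y$ \emph{absorbs} $x$. We denote the explosion time by $\zeta$ and set $Y_t=\infty$ for $t\ge\zeta$. The following fact is standard, cf.\ \cite{EW,DFT}.

\begin{lemma}[Tagged particle]\label{lem:lift}
Let $\nu=(\nu_y)$ solve
\begin{equation}\label{eq:forward}
\dot\nu_y=\sum_{x<y}K(x,y-x)\,c_x\,\nu_{y-x}-\Lambda_y\nu_y ,
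\end{equation}
and let $Y_0$ have law $\nu(0)$. Then $\PP(Y_t=y)=\nu_y(t)$ for all $y\in\N$ and $t<T$. In particular, if $\PP(Y_0=y)=yc_y(0)/M(0)$, then
\begin{equation}\label{eq:lift}
\PP(Y_t=y)=\frac{yc_y(t)}{M(0)},\qquad\PP(\zeta>t)=\frac{M(t)}{M(0)} .
\end{equation}
\end{lemma}

\begin{proof}
The chain only jumps upwards. Hence the probabilities $\PP(Y_t=y)$, $y\le R$, solve the finite triangular linear system \eqref{eq:forward}, whose solution is unique. Multiplying \eqref{eq:disc} by $y=x+(y-x)$ and using the symmetry of $K$ shows that $(yc_y)$ solves \eqref{eq:forward}.
\end{proof}

For any $T'<T$ we may \emph{freeze} the rates at $T'$, that is, replace $c(t)$ by $c(t\wedge T')$. This defines the chain for all times without changing it on $[0,T']$. Suppose that $\Lambda_y$ is bounded away from zero. Given the past and the present state $y$, the mean time until the next jump is then at most $\sup1/\Lambda_y$. The probability that this jump absorbs $x$ lies between the infimum and the supremum of $K(x,y)c_x/\Lambda_y$ over later times.

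\section{Main results}\label{sec:main}

\subsection{Non-existence of local solutions}

\begin{theorem}[No local solution]\label{thm:local}
Let $\varphi\colon(0,\infty)\to[1,\infty)$ be non-decreasing and unbounded. There exist a kernel $K\in C^\infty((0,\infty)^2)$ and a measure $\mu_0$ such that
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item $K(x,y)\le(x\vee y)\,\varphi(x\wedge y)$, and $K(x,y)=0$ if $x\wedge y\le1$;
\item $\mu_0$ is supported in $[1,\infty)$ and has mass at most $1$;
\item for every $T>0$, there is no solution on $[0,T)$ starting from $\mu_0$.
\end{enumerate}
With the same kernel, $\mu_0$ can be chosen either to have a $C^\infty$ density or to be supported on $\N$.
\end{theorem}

\begin{proof}
The construction is indexed by pairs $(k,n)$ with $1\le k\le n$. We call $k$ the \emph{chain} and $n$ the \emph{level}. Chain $k$ starts at level $k$ with mass close to $q_k\coloneqq2^{-k-1}$ and passes this mass to higher levels. At each level $n>k$ the mass can be diverted into a dead end. The capacity of that dead end is built up by a sensor, which is depleted by chain $n$.

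\head{Step 1 (Choice of the rates).}
Set $a_1=1$ and $\delta_1=q_1/100$. Once $\delta_k$ is defined, put $\eta_{k,n}\coloneqq2^{-n}\delta_k$ for $n\ge k$. Let $n\ge2$, and suppose that $\delta_1,\dots,\delta_{n-1}$ are given. For $k<n$ set
\[
\rho_{k,n}\coloneqq\eta_{k,n}^{-3},\qquad\gamma_{k,n}\coloneqq20\rho_{k,n}/q_k^2 .
\]
Then define, in this order,
\begin{gather}
G_{n-1,n}\coloneqq e^4\gamma_{n-1,n},\qquad
G_{k-1,n}\coloneqq\frac{\gamma_{k-1,n}\,G_{k,n}}{\eta_{k,n}}\quad(k=n-1,\dots,2),\label{eq:G}\\
a_n\coloneqq\max_{k<n}\frac{2G_{k,n}}{q_n\eta_{k,n}},\qquad
\delta_n\coloneqq\min\Big\{\frac{q_n}{100},\frac1{8a_n},\delta_{n-1}\Big\}.\label{eq:a}
\end{gather}
For every $n\ge1$, choose an integer $L_n\ge1/\delta_n$ such that
\begin{equation}\label{eq:L}
\sum_{k<n}\frac{4G_{k,n}+7}{L_n}\le2^{-n}\delta_n .
\end{equation}
Finally, let $q_{k,k}\coloneqq q_k$ and $q_{k,n+1}\coloneqq q_{k,n}-3\eta_{k,n}$. Then $q_k-3\delta_k\le q_{k,n}\le q_k$.

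\head{Step 2 (Sizes, initial datum and kernel).}
Order the pairs $(k,n)$ first by $n$ and then by $k$. We assign intervals of sizes to them in this order. Let $\omega=\omega_{k,n}$ be the right endpoint of the last interval already placed, with $\omega_{1,1}=1$. Since $\varphi$ is unbounded, there is an integer $s=s_{k,n}\ge\omega+3$ with
\begin{equation}\label{eq:s}
\varphi(s-1)\ge\max\{a_n,\ L_n,\ \rho_{k,n+1}L_{n+1}^2\}.
\end{equation}
Writing $L=L_n$, we place the intervals
\[
S_{k,n}\coloneqq[s,s+1],\qquad D_{k,n}\coloneqq[2s,5Ls],\qquad P_{k,n}\coloneqq[6Ls,5L^2s]
\]
if $k<n$, and only $P_{n,n}$ if $k=n$. Distinct intervals are at distance at least $3$.

Clusters in $S_{k,n}$ are called \emph{sensors}. The dead ends $D_{k,n}$ and the passages $P_{k,n}$ are the \emph{bins} of chain $k$. Each bin $B$ has a \emph{threshold} $Z_B$, equal to $Ls$ for $D_{k,n}$ and to $L^2s$ for $P_{k,n}$. Writing $\omega_B=\omega_{k,n}$, we have
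\begin{equation}\label{eq:bin}
\omega_B+3\le\min B\le Z_B,\qquad\max B=5Z_B .
\end{equation}

Let $\mu_0$ be any measure made up of the following parts:
\begin{itemize}
\item for $k<n$, the number $N_{k,n}\coloneqq2G_{k,n}/(Ls)$ of clusters in $S_{k,n}$;
\item for $k<n$, the number $q_{k,n}/(L^2s)$ of clusters in $[6Ls,6Ls+1]\subset P_{k,n}$;
\item for $k=n$, the number $q_n/(L^2s)$ of clusters in $[L^2s+1,L^2s+2]\subset P_{n,n}$.
\end{itemize}
Only these numbers matter. We may therefore use either smooth bumps or atoms at integers.

The three parts have mass at most $4G_{k,n}/L$, at most $7/L$, and between $q_n$ and $q_n+\delta_n$, respectively. We call the first two kinds \emph{auxiliary}. By \eqref{eq:L},
\begin{equation}\label{eq:aux}
\text{the total initial auxiliary mass at levels $n\ge k$ is at most $\delta_k$.}
\end{equation}
In particular, $M(0)\le\sum_n(q_n+\delta_n)+\delta_1\le1$.

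For each of the intervals $I$, fix a smooth function $0\le\chi_I\le1$ that equals $1$ on $I$ and vanishes at distance at least $1$ from $I$. Fix also a smooth $\theta\colon\R\to[0,1]$ with $\theta=1$ on $(-\infty,0]$ and $\theta=0$ on $[1,\infty)$. For a bin $B$ put
\begin{gather*}
h_B(y)\coloneqq\chi_B(y)\,\theta(y-Z_B-1),\qquad e_B(y)\coloneqq\chi_B(y)\big(1-\theta(y-Z_B)\big),\\
w_B(y)\coloneqq y\,\chi_B(y)\,\theta(y-4Z_B).
\end{gather*}
For every $k<n$, consider the terms
\begin{align}
&\rho_{k,n}\,e_{P_{k,n-1}}(x)\,Z_Bh_B(y),&&B\in\{P_{k,n},D_{k,n}\},\tag{R1}\label{R1}\\
&a_n\,\chi_{S_{k,n}}(x)\,w_B(y),&&B\text{ any bin of chain }n,\tag{R2}\label{R2}\\
&N_{k,n}^{-1}\,\chi_{S_{k,n}}(x)\,\chi_{S_{k,n}}(y).\tag{R3}\label{R3}
\end{align}
We define $K$ as the sum of all these terms and of the transposes of \eqref{R1} and \eqref{R2}. The summands have disjoint supports and the sum is locally finite. Thus $K$ is smooth and symmetric, and it vanishes for $x\wedge y\le1$.

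On their supports, the three terms are bounded by $\rho_{k,n}L_n^2\,y$, by $a_ny$ and by $L_ny$, respectively. In the first, $x\wedge y\ge s_{k,n-1}-1$, and in the other two, $x\wedge y\ge s_{k,n}-1$. Assertion (i) therefore follows from \eqref{eq:s}.

Let $E$ be the union of all the intervals. In a reaction \eqref{R1} or \eqref{R2} with $x,y\in E$, a cluster $y\in B$ absorbs a cluster $x\le\omega_B$. By \eqref{eq:bin}, the product has size at most $2Z_B$ in \eqref{R1} and at most $5Z_B$ in \eqref{R2}. It thus stays in $B$. In \eqref{R3}, two sensors form a new cluster of size at most $2s+2$ in $D_{k,n}$. Hence Lemma \ref{lem:basic} applies to $E$.

From now on, suppose for a contradiction that a solution exists. After restriction, we may assume that it is defined on a closed interval $[0,T]$ with $0<T\le1$. It is concentrated on $E$ and has mass at most $1$.

\head{Step 3 (The sensors).}
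Let $m_k(t)$ be the mass in all bins of chain $k$. Let $v_k(t)\coloneqq\sum_B\langle w_B,\mu_t\rangle$, where the sum runs over the same bins. Testing with $\one_{S_{k,n}}$ shows that $\sigma_n(t)\coloneqq\mu_t(S_{k,n})/N_{k,n}$ solves
\begin{equation}\label{eq:sigma}
\dot\sigma_n=-\sigma_n^2-a_nv_n\sigma_n,\qquad\sigma_n(0)=1 .
\end{equation}
In particular, $\sigma_n$ does not depend on $k<n$. Clusters are created in $D_{k,n}$ only by \eqref{R3}, and they never leave. The \emph{capacity} of this dead end is therefore
\begin{equation}\label{eq:Gamma}
\Gamma_{k,n}(t)\coloneqq Z_{D_{k,n}}\,\mu_t(D_{k,n})=G_{k,n}\int_0^t\sigma_n^2\d r .
\end{equation}
We call a pair $(k,n)$ with $k<n$
\begin{itemize}
\item \emph{clear} if $\Gamma_{k,n}(T)\le\eta_{k,n}$;
\item \emph{blocked} if $\Gamma_{k,n}(t)\ge\gamma_{k,n}t$ for all $t\in[0,T]$.
\end{itemize}

\head{Step 4 (Balances along one chain).}
In Steps 4--6 we fix $k$. We drop it from $P_{k,n}$, $D_{k,n}$, $\rho_{k,n}$ and $\eta_{k,n}$, and we write $Z_n=Z_{P_n}$. For $n\ge k$, let
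\[
F_n(t)\coloneqq\int x\,e_{P_n}(x)\d\mu_t(x),\qquad O_n(t)\coloneqq Z_n\,\mu_t\big(P_n\cap(0,Z_n+1)\big).
\]
Thus $F_n$ is the mass available to the next level, and $O_n$ measures the clusters of $P_n$ that are not yet full. For $n>k$, the masses transferred by \eqref{R1} from $P_{n-1}$ into $P_n$ and into $D_n$ are
\[
\Phi_n(t)\coloneqq\rho_n\int_0^tF_{n-1}\,Z_n\langle h_{P_n},\mu_r\rangle\d r,\qquad
\Psi_n(t)\coloneqq\rho_n\int_0^tF_{n-1}\,Z_{D_n}\langle h_{D_n},\mu_r\rangle\d r .
\]
Let $U_n(t)$ be the mass in $P_k\cup\dots\cup P_{n-1}\cup D_{k+1}\cup\dots\cup D_n$. Then $U_n\uparrow m_k$ as $n\to\infty$.

No reaction increases the indicator of $P_n\cap(0,Z_n+1)$. Hence $O_n$ is non-increasing, and $O_k\equiv0$. We claim that on $[0,T]$
\begin{align}
Z_n\mu_t(P_n)\le q_{k,n}&\le O_n+F_n+\Phi_{n+1}+\Psi_{n+1},&&n\ge k,\label{B1}\\
\Phi_n\le q_{k,n},\qquad\Psi_n&\le\Gamma_{k,n},&&n>k,\label{B2}\\
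\Phi_n&\ge q_{k,n}-O_n-\delta_k,&&n>k,\label{B3}\\
q_k\le U_n+\Phi_n&\le q_k+2\delta_k,&&n>k,\label{B4}\\
m_k-2\delta_k\le v_k&\le m_k.\label{B5}
\end{align}

For \eqref{B1}, take $f=Z_n\one_{P_n}$. Its integral is $q_{k,n}$ at time $0$ and at most $O_n+F_n$ at time $t$. The function $f$ changes only when a cluster $x\in P_n$ is absorbed at level $n+1$. In that case it decreases by $Z_n\le x$.

For \eqref{B2}, let $B\in\{P_n,D_n\}$ and take $f(y)=\one_B(y)(Z_B+2+\omega_B-y)_+$. By \eqref{eq:bin} we have $0\le f\le Z_B$. When $y\in B$ absorbs $x$ by \eqref{R1}, we have $y\le Z_B+2$ and $x\le\omega_B$, so $f$ decreases by exactly $x$. The only reaction that increases $f$ is the creation of a cluster in $B$ by \eqref{R3}. Thus the mass absorbed by \eqref{R1} is at most $Z_B$ times the number of clusters initially present or later created in $B$. This is \eqref{B2}.

For the remaining claims, note that no sensors are ever produced. Sensor mass enters the bins of chain $k$ only from $S_{j,k}$ with $j<k$, by \eqref{R2}, and from $S_{k,n}$ with $n>k$, by \eqref{R3}. By \eqref{eq:aux}, this mass together with the initial mass of all $P_n$, $n>k$, is at most $\delta_k$. Mass leaves the bins counted by $U_n$ only through $\Phi_n$. This proves \eqref{B4}.

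For \eqref{B3}, take $f(y)=\one_{P_n}(y)(Z_n-y)_+$. At time $0$ its integral is $q_{k,n}$ minus the initial mass of $P_n$, and at time $t$ it is at most $O_n(t)$. Clusters that leave $P_n$ have $f=0$. An absorption into $P_n$ decreases $f$ by at most the absorbed mass. Together with the preceding paragraph, this gives \eqref{B3}.

For \eqref{B5}, let $B$ be a bin of chain $k$ and take $f_B(y)=\one_B(y)(y-2Z_B)_+$. Its integral vanishes at time $0$. Only \eqref{R2} increases $f_B$, and by at most the absorbed mass. Hence $\sum_B\langle f_B,\mu_t\rangle\le\delta_k$. It remains to observe that $0\le y-w_B(y)\le2f_B(y)$ on $B$.

\head{Step 5 (A clear chain loses its mass).}
We claim that if $(k,n)$ is clear for every $n>k$, then
\begin{equation}\label{eq:escape}
m_k(t)\le7\delta_k\quad\text{for }\delta_k\le t\le T,\qquad\text{and}\qquad a_k\int_0^Tv_k\d t\le1 .
\end{equation}
Put $t_k=0$ and $t_{n+1}=t_n+\eta_{n+1}$, so that $t_n\le\delta_k$. We show by induction that $O_n(t)\le\eta_n$ whenever $t_n\le t\le T$. This holds for $n=k$. If it holds for $n$, then \eqref{B1} and \eqref{B2} give
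\[
F_n(t)\ge q_{k,n}-\eta_n-q_{k,n+1}-\eta_{n+1}\ge\eta_n\qquad\text{for }t_n\le t\le T .
\]
Moreover, $Z_{n+1}\langle h_{P_{n+1}},\mu_r\rangle\ge O_{n+1}(r)\ge O_{n+1}(t)$ for $r\le t$. Hence, for $t_{n+1}\le t\le T$,
\[
1\ge\Phi_{n+1}(t)\ge\rho_{n+1}\,\eta_n\,\eta_{n+1}\,O_{n+1}(t)\ge O_{n+1}(t)/\eta_{n+1}.
\]
This completes the induction.

For $\delta_k\le t\le T$, inequality \eqref{B3} now gives $\Phi_n(t)\ge q_k-5\delta_k$, and \eqref{B4} gives $U_n(t)\le7\delta_k$. Letting $n\to\infty$ proves the first part of \eqref{eq:escape}. Since $v_k\le m_k\le1$, we obtain $\int_0^Tv_k\le8\delta_k\le1/a_k$, which is the second part.

\head{Step 6 (A blocked chain keeps its mass).}
We claim that if $(k,n)$ is blocked for some $n>k$, then
\begin{equation}\label{eq:retain}
v_k\ge q_k/4\quad\text{on }[0,T].
\end{equation}
By \eqref{B1} we have $\dot\Phi_n\le\rho_nF_{n-1}\le\rho_n$. Clusters of $D_n$ with $h_{D_n}<1$ are larger than $Z_{D_n}$, so their number is at most $1/Z_{D_n}$. For $t\ge t_*\coloneqq q_k/(4\rho_n)$, it follows that
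\[
\dot\Psi_n\ge\rho_nF_{n-1}\,(\Gamma_{k,n}-1)\ge\rho_nF_{n-1}\Big(\frac5{q_k}-1\Big)\ge\frac4{q_k}\,\dot\Phi_n .
\]
No mass leaves $D_n$, so $\Psi_n\le1$. Consequently,
\[
\Phi_n\le\rho_nt_*+\frac{q_k}4\le\frac{q_k}2\qquad\text{on }[0,T].
\]
By \eqref{B4} we get $m_k\ge q_k/2$, and \eqref{retainlink} below follows from \eqref{B5}:
\begin{equation}\label{retainlink}
v_k\ge q_k/2-2\delta_k\ge q_k/4 .
\end{equation}
This proves \eqref{eq:retain}.

\head{Step 7 (The contradiction).}
Let $k\ge2$. We show that chain $k-1$ has a blocked level.

Suppose first that $(k,n)$ is clear for every $n>k$. By \eqref{eq:sigma} and \eqref{eq:escape}, we have $\sigma_k\ge e^{-2}$ on $[0,T]$. Then \eqref{eq:Gamma} and \eqref{eq:G} show that $(k-1,k)$ is blocked.

Suppose instead that $(k,n)$ is not clear for some $n>k$. Since $\sigma_n$ is non-increasing and $T\le1$,
\[
\Gamma_{k-1,n}(t)\ge t\,G_{k-1,n}\int_0^T\sigma_n^2\d r\ge t\,G_{k-1,n}\frac{\eta_{k,n}}{G_{k,n}}=\gamma_{k-1,n}\,t .
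\]
Thus $(k-1,n)$ is blocked.

It follows that \eqref{eq:retain} holds for every chain. By \eqref{eq:sigma}, we then have $\sigma_n(t)\le e^{-a_nq_nt/4}$ for every $n\ge2$. By \eqref{eq:a},
\[
\Gamma_{k,n}(T)\le\frac{2G_{k,n}}{a_nq_n}\le\eta_{k,n}\qquad\text{for all }k<n .
\]
So every pair is clear, and \eqref{eq:escape} also holds for every chain. Choosing $k$ with $\delta_k\le T$, we arrive at
\[
q_k/4\le v_k(T)\le m_k(T)\le7\delta_k\le7q_k/100,
\]
which is impossible.
\end{proof}

\subsection{Non-existence of global solutions for finitely supported data}

\begin{theorem}[No global solution]\label{thm:global}
Let $\varphi\colon(0,\infty)\to[1,\infty)$ be non-decreasing with $\sum_{k}\varphi(2^k)^{-1/2}<\infty$. There exist a kernel on $\N^2$ with
\[
K(x,y)\le x+y+(x\wedge y)\,\varphi(x\wedge y),\qquad K(x,y)\le Cxy,
\]
and a datum supported on four sizes, for which the following hold:
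\begin{enumerate}[label=(\roman*),font=\normalfont]
\item equation \eqref{eq:disc} has a solution on $[0,T)$ for some $T>0$;
\item every solution conserves mass on its whole interval of existence;
\item there is no solution on $[0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $K\le Cxy$ and the datum has a finite second moment, then a local solution exists by \cite[Theorem 2.1]{Norris}. So only (ii) and (iii) require proof. We construct a kernel below $4(x+y)+(x\wedge y)\varphi(x\wedge y)$ for which every solution on $[0,T)$, $T\le1$, conserves mass and has $T<1/100$. Dividing this kernel by $4$ only rescales time and gives the theorem.

\head{Step 1 (Kernel and initial datum).}
We first choose numbers $\psi_k>0$ and indices $k_1<k_2<\cdots$ with $k_{j+1}\ge k_j+2$ such that
\begin{equation}\label{eq:psi}
\psi_k\le\varphi(2^k)\wedge k^4,\qquad\psi_{k_j}=\psi_{k_j+1}=4^j,\qquad\xi_{k_j}\le5\cdot2^{-j},
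\end{equation}
where $\xi_k\coloneqq\sum_{i\ge k}\psi_i^{-1/2}$. The sequence $u_k\coloneqq\varphi(2^k)^{-1/2}\vee k^{-2}$ is summable, so we can pick $k_j$ with $\sum_{k\ge k_j}u_k\le2^{-j}$. We then set $\psi_k=4^j$ for $k\in\{k_j,k_j+1\}$, and $\psi_k=u_k^{-2}$ for all other $k$.

Let $\A\coloneqq\{12,18,24,\dots\}$ be the set of \emph{active} sizes, and let $\A_k\coloneqq\A\cap[2^k,2^{k+1})$. Define multiples of $6$ by $b_1=6$ and $b_{i+1}=b_i+6\ell_i$, where $\ell_i$ is the largest integer with $(3/2)^{\ell_i}\le\sqrt{b_i}$. Then
\begin{equation}\label{eq:b}
\ell_i\ge2,\qquad b_{i+1}\le4b_i,\qquad b_i^{-1/2}\le(2/3)^{\ell_i}\le\tfrac32\,b_i^{-1/2}.
\end{equation}
The sizes $2$ and $6$ serve as sensors. We set
\[
K(2,y)\coloneqq\begin{cases}
10,&y\text{ odd},\\
\sqrt y,&y\in\A,\\
y,&y\in\{b_i+2:i\ge1\}\cup\{10,16,22,\dots\},\\
2,&y=6,\\
0,&\text{otherwise},
\end{cases}
\]
and
\begin{equation}\label{eq:K6}
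K(6,y)\coloneqq K(2,y)+y-10\cdot\one_{\{y\text{ odd}\}} .
\end{equation}
These definitions are compatible with symmetry, because $K(6,2)=2=K(2,6)$. We further set
\[
K(1,y)\coloneqq y\quad\text{for }y\in\{b_{i+1}-2:i\ge1\},\qquad
K(x,y)\coloneqq2^k\psi_k\quad\text{for }x,y\in\A_k .
\]
We extend $K$ by symmetry and let it vanish on all other pairs. The required bounds follow from \eqref{eq:psi}. Reactions between two active sizes are called \emph{mergers}.

The initial datum is
\[
c_1(0)=c_2(0)=c_6(0)=1,\qquad c_X(0)=1/X,
\]
where $X\in\A$ is a large size, fixed in Step 7. Thus $M(0)=10$. Let $c$ be a solution on $[0,T)$ with $T\le1$. In what follows, the constants $C$ depend neither on $X$ nor on the solution.

\head{Step 2 (The sensors record the lost mass).}
No reaction produces the sizes $1$, $2$ or $6$, since $K(1,1)=K(1,5)=K(2,4)=K(3,3)=0$. Their loss rates are at most $10M\le100$. Hence
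\begin{equation}\label{eq:small}
e^{-100}\le c_1,c_2,c_6\le1 .
\end{equation}
Apart from mergers, a size $y\ge7$ reacts only with $1$, $2$ and $6$, and
\begin{equation}\label{eq:drift}
\sum_{x\in\{1,2,6\}}xK(x,y)c_x\le20y .
\end{equation}
Thus the chain of Section \ref{sec:lift} with mergers suppressed does not explode. From a state $y\ge7$, its mean grows at most by the factor $e^{20t}$ in time $t$.

Odd sizes do not react with each other. Therefore $\nu_y=c_y\one_{\{y\text{ odd}\}}$ solves \eqref{eq:forward}. The chain started at $1$ stays odd, makes no merger, and so does not explode. Lemma \ref{lem:lift} gives $\sum_{y\text{ odd}}c_y\equiv1$. By \eqref{eq:K6} we get $\Lambda_2-\Lambda_6=10-M$, that is,
\begin{equation}\label{eq:ratio}
\frac{c_6(t)}{c_2(t)}=\exp\int_0^t\big(10-M(r)\big)\d r .
\end{equation}
From now on, $Y$ is the tagged particle satisfying \eqref{eq:lift}. We put
\[
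t_0\coloneqq\sup\{t\in[0,T):M(t)=10\}.
\]

\head{Step 3 (Tests).}
Freeze the rates at an arbitrary $T'<T$. A \emph{test from $y\in\A$} begins when $Y$ jumps from $y$ to $y+2$. This happens at rate $\sqrt y\,c_2$, and it is the only way to leave $\A$. A test has two phases.

In the first phase, $Y\equiv2\pmod6$. The particle absorbs $6$'s until, at one of the sizes $b_i+2$, it absorbs a $2$ instead.

In the second phase, $Y\equiv4\pmod6$. At size $z$, the particle absorbs $6$ at rate $2zc_6$ and $2$ at rate $zc_2$. At the sizes $b_{i+1}-2$ it also absorbs $1$, at rate $zc_1$. Absorbing $2$ ends the test in $\A$. Absorbing $1$ ends the test and makes the particle odd forever, in which case we say that it is \emph{trapped}. Starting from $b_i+4$, the particle reaches the first size at which it can be trapped only after $\ell_i-1$ consecutive $6$'s.

By \eqref{eq:small}, each jump that is possible during a test has conditional probability at least $\kappa\coloneqq e^{-100}/4$. We need three estimates.

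\smallskip
\emph{(a) If $c_2=c_6$ on $[0,T']$, then a test from $y$ traps the particle with conditional probability at most $\frac94y^{-1/2}$.}

Indeed, the second phase starts at $b_i+4$ for some $b_i\ge y$. The required run of $6$'s has probability $(2/3)^{\ell_i-1}$, and we apply \eqref{eq:b}.

\smallskip
\emph{(b) If $t_0<t_1<T'$, then there is $\beta\in(0,\frac12)$ such that a test from $y$ beginning after time $t_1$ traps the particle with conditional probability at least $\frac12\kappa^2y^{\beta-1/2}$.}

By \eqref{eq:ratio}, the ratio $c_6/c_2$ is non-decreasing and exceeds $1$ at time $t_1$. Hence, for some $\beta\in(0,\frac12)$,
\[
\frac{2c_6}{2c_6+c_2}\ge(2/3)^{1-2\beta}\qquad\text{after time }t_1 .
\]
Let $i$ be the least index with $b_i\ge y$, so that $b_i\le4y$. The particle is trapped if it absorbs $2$ at $b_i+2$, then $\ell_i-1$ consecutive $6$'s, and then $1$. By \eqref{eq:b}, this has probability at least
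\[
\kappa^2(2/3)^{(1-2\beta)\ell_i}\ge\kappa^2(4y)^{\beta-1/2}\ge\tfrac12\kappa^2y^{\beta-1/2}.
\]

\smallskip
\emph{(c) For every $t<T$ and $R\ge12$, the probability that at time $t$ the particle is in a test begun from a size $\ge R$ is at most $CR^{-1/10}$.}

The mean holding time at size $z$ is at most $C/z$. In the first phase of a test from $y$, the mean time spent in one stretch $(b_i+2,b_{i+1}+2]$ is therefore at most $C\ell_i/b_i$. This is at most $Cy^{-4/5}$, because $b_i\ge y/4$ for every stretch visited. The mean number of stretches visited is at most $1/\kappa$, and so is the mean number of jumps in the second phase. The test thus has conditional mean duration at most $Cy^{-4/5}$.

By Markov's inequality, the test lasts longer than $u$ with conditional probability at most $1\wedge(Cy^{-4/5}/u)\le Cy^{-3/5}u^{-3/4}$. Take $T'\ge t$ and integrate over the starting time of the test. The probability in (c) is then at most
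\[
C\,\EE\int_0^t\one_{\{Y_r\in\A,\,Y_r\ge R\}}\,Y_r^{1/2-3/5}\,(t-r)^{-3/4}\d r\le CR^{-1/10}.
\]

\head{Step 4 (No mass is lost after $t_0$).}
Let $t_0<t_1<T'<T$. At most one test traps the particle. By (b) and the compensation formula,
\[
1\ge\frac{\kappa^2}2\,\EE\int_{t_1}^{T'}\one_\A(Y_t)\,Y_t^{\beta}\,c_2(t)\d t .
\]
For $y\in\A_k$, the mergers satisfy
\[
\sum_{x\in\A_k}\frac xy\,K(x,y)c_x\le10\psi_k\le10k^4\le C_\beta\,y^\beta .
\]
Combining these two bounds with \eqref{eq:small} and \eqref{eq:drift}, we obtain
\[
\EE\sum\frac{Y_t-Y_{t-}}{Y_{t-}}\le20+C_\beta\,\EE\int_{t_1}^{T'}\one_\A(Y_t)\,Y_t^\beta\d t<\infty ,
\]
where the sum runs over the jump times $t\in(t_1,T']$ with $t<\zeta$ and $Y_{t-}\ge7$. On the event $\{t_1<\zeta\le T'\}$ this sum is infinite, because $\log Y_t\to\infty$ as $t\uparrow\zeta$. Since $t_1$ and $T'$ were arbitrary,
\begin{equation}\label{eq:after}
\PP(t_0<\zeta<T)=0 .
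\end{equation}

\head{Step 5 (Large active clusters are short-lived).}
Let $M_k\coloneqq\sum_{x\in\A_k}xc_x$. A particle in $\A_k$ undergoes a merger at rate $2^k\psi_k\sum_{x\in\A_k}c_x$, which lies between $\psi_kM_k/2$ and $\psi_kM_k$. A merger takes it out of $\A_k$, so this happens at most once. Since $\PP(Y_t\in\A_k)=M_k(t)/10$, we get
\[
\int_0^TM_k^2\d t\le\frac{20}{\psi_k}.
\]
By the Cauchy--Schwarz inequality, every interval $I\subset[0,T)$ of length $h>0$ satisfies
\begin{equation}\label{eq:L2}
\frac1h\int_I\PP\big(Y_t\in\A,\ Y_t\ge2^k\big)\d t\le\frac{\xi_k}{\sqrt h}.
\end{equation}

\head{Step 6 (No mass is lost at $t_0$).}
Suppose that $t_0<T$. By \eqref{eq:lift} and the definition of $t_0$, we have $\PP(\zeta<t_0)=0$, while $\PP(\zeta\le t)>0$ for $t>t_0$. Hence \eqref{eq:after} gives
\[
\delta\coloneqq\PP(\zeta=t_0)>0 .
\]
In particular, $t_0>0$. We show that such an atom would leave a fixed amount of mass behind at infinitely many scales.

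Fix $R$ so that the bound in (c) is at most $\delta/8$, and put $H\coloneqq(40/\delta)^2$. For large $j$, let
\[
k\coloneqq k_j,\qquad h\coloneqq H4^{-j}<t_0,\qquad\tau\coloneqq\inf\{t:Y_t\ge2^k\}.
\]
Let $\Omega_j$ be the event that $\zeta=t_0$ and that $Y$ visits $\A\cap[R,\infty)$ before time $t_0-h$. By Step 2, an exploding path makes infinitely many mergers, so it visits $\A$ at arbitrarily large sizes and is never odd. Therefore $\PP(\Omega_j)\to\delta$.

Consider the event $\Omega_j\cap\{\tau\le t_0-h\}$. At every time in $[t_0-h,t_0)$, the particle is either in $\A\cap[2^k,\infty)$ or in a test begun from a size $\ge R$. By \eqref{eq:L2}, \eqref{eq:psi} and (c), this event has probability at most
\[
\frac{\xi_k}{\sqrt h}+\frac\delta8\le\frac\delta4 .
\]
On $\Omega_j\cap\{\tau>t_0-h\}$, the jump at time $\tau$ starts from a size in $[12,2^k)$. It either adds at most $6$ or is a merger of two sizes below $2^k$. Thus, for large $j$,
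\begin{equation}\label{eq:late}
\PP\big(t_0-h<\tau<t_0,\ Y_\tau<2^{k+1}\big)\ge\delta/2 .
\end{equation}

On the event in \eqref{eq:late}, condition on the path up to time $\tau$. Let $Y'$ be the chain without mergers started from $Y_\tau$ at time $\tau$. By \eqref{eq:drift} and Markov's inequality, for large $j$,
\[
\PP\big(Y'_{t_0}\ge2^{k+2}\big)\le e^{20h}-1\le\tfrac12 .
\]
On $[2^k,2^{k+2})$ the rate of mergers is at most $10\cdot4^j$, by Step 5 and \eqref{eq:psi}. The conditional probability that $Y$ makes no merger in $(\tau,t_0]$ and stays below $2^{k+2}$ is therefore at least $\frac12e^{-10H}$. We conclude that
\[
\PP\big(2^{k_j}\le Y_{t_0}<2^{k_j+2}\big)\ge\frac\delta4\,e^{-10H}
\]
for all large $j$. These events are disjoint, so this is impossible. Hence $t_0=T$, which proves (ii).

\head{Step 7 (The lifespan is short).}
We now know that $M\equiv10$. Thus there is no explosion before $T$, and $c_2\equiv c_6$ by \eqref{eq:ratio}. By (a), the particle is trapped by time $t$ with probability at most $\frac94t$.

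Since $\PP(Y_0=X)=\frac1{10}$, estimate (c) gives
\[
\PP\big(Y_t\in\A,\ Y_t\ge X\big)\ge\frac1{10}-\frac94t-CX^{-1/10}\ge\frac1{20}
\]
for $t<h\coloneqq T\wedge\frac1{100}$, provided that $X$ is large enough. Let $k$ be such that $X\in\A_k$. Then \eqref{eq:L2} yields $h\le400\,\xi_k^2$. We choose $X$ so large that also $400\,\xi_k^2<\frac1{100}$. It follows that $T<\frac1{100}$, which proves (iii).
\end{proof}

\subsection{Remarks on the main results}

\begin{rem}[Nothing in the equation blows up]
In Theorem \ref{thm:global}, the bounds $K\le Cxy$ and $M\le10$ imply that each $\dot c_y$ is bounded. Every solution on $[0,T)$ therefore has a pointwise limit as $t\uparrow T$, and this limit has finite mass. The failure of continuation comes from the discontinuity of the loss term seen in Example \ref{ex:sensor}.
\end{rem}

\begin{rem}[The classical conditions cannot be combined]
The kernel of Theorem \ref{thm:global} is the sum of two parts. The reactions involving the sizes $1$, $2$, $6$ satisfy condition \ref{it:add} of the introduction, and the mergers satisfy condition \ref{it:sub}. Each part has global solutions for all data of finite mass, but the sum does not.

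Similarly, if $\varphi(x)=o(x)$, then both of our kernels satisfy $K(x,y)/(xy)\to0$ as $x\wedge y\to\infty$. In the existence theorems of \cite{Jeon,Norris}, this limit must therefore also hold when only one of the variables tends to infinity.
\end{rem}

\begin{rem}[Scope]
Our kernels vanish on large sets and are not homogeneous. The results concern what an upper bound on $K$ can guarantee. They do not decide existence for homogeneous kernels satisfying \eqref{eq:mult}, nor global existence for monodisperse data.
\end{rem}

\section{Applications}\label{sec:applications}\label{sec:appl}

In this section an \emph{admissible datum} is a non-negative $f_0$ with $\int(1+x)f_0\d x<\infty$ in the case of \eqref{eq:cont}, and a non-negative sequence of finite mass in the case of \eqref{eq:disc}. Unless stated otherwise, each statement holds for both equations.

\subsection{Sharpness of the additive growth condition}

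\begin{corollary}\label{cor:sharp}
For a non-decreasing function $\varphi\colon(0,\infty)\to[1,\infty)$, the following are equivalent:
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item $\varphi$ is bounded;
\item for every kernel $K\le(1+x+y)\varphi(x\wedge y)$, every admissible datum has a global solution;
\item for every such kernel, every admissible datum has a solution on some interval $[0,T)$ with $T>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $K\le C(1+x+y)$, then every admissible datum has a global mass-conserving solution \cite{BC,LM}. Thus (i) implies (ii), which clearly implies (iii). If $\varphi$ is unbounded, then (iii) fails by Theorem \ref{thm:local}.
\end{proof}

\subsection{Characterization of admissible power-type bounds}
For $0\le\alpha\le\beta$, let
\[
H_{\alpha,\beta}(x,y)\coloneqq(1+x)^\alpha(1+y)^\beta+(1+x)^\beta(1+y)^\alpha .
\]

\begin{corollary}\label{cor:power}
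If $\beta<1$ or $(\alpha,\beta)=(0,1)$, then for every kernel $K\le H_{\alpha,\beta}$, every admissible datum has a global solution. In all other cases,
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item there are a kernel $K\le H_{\alpha,\beta}$ and an admissible datum with no local solution;
\item there are a kernel $K\le H_{\alpha,\beta}$ and a finitely supported datum for which \eqref{eq:disc} has no global solution.
\end{enumerate}
\end{corollary}

\begin{proof}
The case $(\alpha,\beta)=(0,1)$ follows from Corollary \ref{cor:sharp}. If $\beta<1$, then $K$ is bounded on bounded sets and $\sup_{x\le R}K(x,y)/y\to0$ as $y\to\infty$, for every $R$. For such kernels every admissible datum has a global solution; see \cite{Spouge} for \eqref{eq:disc} and \cite[Theorem 3.3]{Lsurvey} for \eqref{eq:cont}.

In the remaining cases, $\beta\ge1$ and $\alpha+\beta>1$. The function $\varphi(x)\coloneqq(1+x)^{\alpha+\beta-1}$ satisfies the hypotheses of both main theorems, and
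\[
H_{\alpha,\beta}(x,y)\ge(x\vee y)\,\varphi(x\wedge y).
\]
Theorem \ref{thm:local} gives (i). The kernel of Theorem \ref{thm:global} is at most $3H_{\alpha,\beta}$, and dividing it by $3$ gives (ii).
\end{proof}

\begin{table}[h]
\caption{Does the bound $K\le H_{\alpha,\beta}$ guarantee existence? The third row is the part of the class \eqref{eq:mult} that was not covered by earlier results.}\label{tab:power}
\begin{tabular}{l|cc}
&local solution,&global solution of \eqref{eq:disc},\\
&admissible data&finitely supported data\\ \hline
$\beta<1$&$\checkmark$&$\checkmark$\\
$\beta=1$, $\alpha=0$&$\checkmark$&$\checkmark$\\
$\beta=1$, $0<\alpha\le1$&$\times$ (Theorem \ref{thm:local})&$\times$ (Theorem \ref{thm:global})\\
$\beta>1$&$\times$&$\times$
\end{tabular}
\end{table}

\end{document}
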